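# Optimal complexity of a single-loop $\varepsilon$-scaling Sinkhorn method for entropic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinkhorn's algorithm is routinely run with a decreasing regularization parameter. The complexity of this heuristic, known as $\varepsilon$-scaling, was left open by Schmitzer. We determine it. For $n\times n$ problems with costs in $[0,1]$ and arbitrary marginals, one iteration per parameter value along a geometric schedule reaches regularization $\varepsilon$ and marginal error $\delta$ in
$$O\Big(\frac{\log n}{\delta^2}\,\log\Big(4+\frac{\delta}{\varepsilon\log n}\Big)\Big)$$
iterations. A constant parameter requires $\Omega(1/(\varepsilon\delta))$ iterations, so the dependence on $\varepsilon$ improves exponentially. For large $n$ and $\varepsilon\le\delta/(128\log n)$, we prove a matching lower bound for every prescribed nonincreasing schedule. We also show that a nonincreasing log-convex schedule solves every unregularized problem in the limit if and only if $\varepsilon_t\to0$ and $\sum_t\varepsilon_t=\infty$. The analysis identifies $\varepsilon$-scaling with a single-loop penalty method for maximizing mutual information, and applies the rescaled potential of Zhang, Marumo, Pong and Takeda.

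**Keywords:** Sinkhorn's algorithm, $\varepsilon$-scaling, single-loop algorithm, iteration complexity, lower bound

## 1 Introduction

This paper concerns the entropic optimal transport problem
$$\min_{\pi\in\mathbb R^{n\times m}_+}\ \langle C,\pi\rangle+\varepsilon\,\mathrm{KL}(\pi\,|\,p\otimes q)\quad\text{s.t.}\quad \pi\mathbf 1=p,\ \ \pi^T\mathbf 1=q,\tag{1.1}$$
where $n,m\ge2$, the probability vectors $p$ and $q$ have positive entries, and $\varepsilon>0$. The cost is normalized so that $C\in[0,1]^{n\times m}$. Problem (1.1) is the standard computational model for optimal transport [7], and it is equivalent to scaling a positive matrix to prescribed row and column sums. It is usually solved by Sinkhorn's algorithm [17], which is stopped when the $\ell_1$ error in the marginals is at most $\delta$.

The algorithm is slow for small $\varepsilon$. Its iteration count is essentially $1/(\varepsilon\delta)$ [8], and this order is attained in dimension two (Example 4.1). The usual remedy, going back to [11] and modeled on the auction algorithm [2], is *$\varepsilon$-scaling*: one lowers the parameter gradually and keeps the dual potentials. Both *double-loop* versions [15] and *single-loop* versions, with one iteration per parameter value [9], are in common use.

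Table 1 summarizes the theory. Schmitzer [15] sought a complexity analysis of $\varepsilon$-scaling parallel to that of the auction algorithm. He proved a stability estimate for exact dual solutions and left the full analysis open. Chizat [4] characterized the convergent concave schedules $1/\varepsilon_t$ for a single-loop variant that keeps the scaling vectors instead of the potentials. These schedules satisfy $1/\varepsilon_t=o(t)$. He also proposed a debiased variant, close to the iteration studied here, and supported it by heuristic analysis and experiments.

| Reference | Schedule | Guarantee |
|---|---|---|
| [10] | constant | $e^{O(1/\varepsilon)}\log(1/\delta)$ iterations |
| [1], [12] | constant | $\tilde O(\varepsilon^{-1}\delta^{-2})$ iterations |
| [8] | constant | $\tilde O(\varepsilon^{-1}\delta^{-1})$ iterations |
| [5] | constant | $\mathrm{poly}(1/\varepsilon)\log(1/\delta)$ iterations, under regularity assumptions |
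| [16] | logarithmic, single loop | asymptotic convergence |
| [15] | geometric, double loop | stability of dual solutions |
| [4] | sublinear, single loop | asymptotic convergence |

*Table 1. Earlier results for Sinkhorn's algorithm.*

The latest work on this question known to us is [4]. We know of no bound for Sinkhorn's algorithm on general instances, under any schedule, that is polylogarithmic in $1/\varepsilon$.

We obtain such a bound from an idea of Zhang, Marumo, Pong and Takeda [18], who study nonconvex composite optimization. Their method takes one majorization step for each value of a penalty parameter $\beta_t$. In the proof of [18, Lemma 3.3], they show that the rescaled potential
$$\text{infeasibility}+\beta_t^{-1}\,(\text{objective}-\text{lower bound})\tag{1.2}$$
is nonincreasing under both the step and the update of $\beta_t$. This controls infeasibility although no subproblem is ever solved.

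To use (1.2), we do not take $1/\varepsilon_t$ as the penalty parameter or the transport cost as the objective. We show that $\varepsilon$-scaling is exactly a single-loop penalty method for a different, nonconvex problem: *maximizing the mutual information of a coupling*. The role of $\beta_t^{-1}$ is played by the *cooling rate* $\varepsilon_{t-1}/\varepsilon_t-1$, and the cost enters only through the initial point. Mutual information is at most $\log n$, so a small constant cooling rate keeps the marginal error small however far $\varepsilon_t$ decreases.

Table 2 lists our results. There $H=\log\min\{n,m\}$. In the first two rows, one may instead take $H=2+d\log(1+2/\varepsilon)$ for $1$-Lipschitz costs on the unit ball of $\mathbb R^d$, which removes all dependence on $n$ and $m$.

| Schedule | Result | Theorem |
|---|---|---|
| geometric, single loop | $O\big(H\delta^{-2}\log(4+\frac{\delta}{H\varepsilon})\big)$ iterations | 4.1 |
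| halving, double loop | $O\big(H\delta^{-2}\log^2(2+\frac1{\varepsilon\delta})\big)$ iterations | 4.2 |
| nonincreasing, log-convex | solves the unregularized problem iff $\varepsilon_t\to0$, $\sum\varepsilon_t=\infty$ | 4.3 |
| any prescribed nonincreasing | $\Omega\big(H\delta^{-2}\log\frac{\delta}{H\varepsilon}\big)$ iterations, for large $n=m$ and small $\varepsilon$ | 5.1 |

*Table 2. Results of this paper.*

These are statements about Sinkhorn's iteration in exact arithmetic. Interior-point and flow algorithms [3, 6] solve (1.1) to high accuracy by other means, and we do not improve their running times.

Section 2 collects preliminaries, and Section 3 derives the penalty interpretation. The upper bounds are proved in Section 4 and the lower bound in Section 5.

## 2 Notation and preliminaries

For probability vectors or matrices, $\mathrm{KL}(a|b)=\sum_i a_i\log(a_i/b_i)$. We write $\operatorname{osc}u=\max_iu_i-\min_iu_i$. We use Pinsker's inequality $\|a-b\|_1^2\le2\,\mathrm{KL}(a|b)$ and the elementary bound
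$$|\langle u,a-b\rangle|\le\tfrac12\operatorname{osc}(u)\,\|a-b\|_1.\tag{2.1}$$

Let $X=\{\pi\ge0:\pi^T\mathbf 1=q\}$, $r(\pi)=\pi\mathbf 1$, and $\Pi=\{\pi\in X:r(\pi)=p\}$. The *infeasibility* and the *mutual information* of $\pi\in X$ are
$$E(\pi)=\mathrm{KL}(r(\pi)\,|\,p),\qquad I(\pi)=\mathrm{KL}(\pi\,|\,r(\pi)\otimes q).$$
They satisfy $E(\pi)+I(\pi)=\mathrm{KL}(\pi|p\otimes q)$.

For $f\in\mathbb R^n$ and $\varepsilon>0$, put
$$g^{\varepsilon,f}_j=-\varepsilon\log\sum_ip_ie^{(f_i-C_{ij})/\varepsilon},\qquad \pi^{\varepsilon,f}_{ij}=p_iq_j\,e^{(f_i+g_j^{\varepsilon,f}-C_{ij})/\varepsilon}.$$
Then $\pi^{\varepsilon,f}\in X$. One Sinkhorn iteration is the map
$$S_\varepsilon(f)_i=f_i-\varepsilon\log\frac{r_i(\pi^{\varepsilon,f})}{p_i}=-\varepsilon\log\sum_jq_je^{(g^{\varepsilon,f}_j-C_{ij})/\varepsilon}.$$
The second formula gives $\operatorname{osc}S_\varepsilon(f)\le1$. It also expresses $S_\varepsilon$ as a composition of two soft minima, so $S_\varepsilon$ is nonexpansive in $\|\cdot\|_\infty$. By Sinkhorn's theorem [17], there is an $\bar f$ with $\pi^{\varepsilon,\bar f}\in\Pi$, and this matrix solves (1.1). Since $\bar f=S_\varepsilon(\bar f)$, we have $\operatorname{osc}\bar f\le1$.

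**Definition 1.** A matrix $\pi$ is an *$(\varepsilon,\delta)$-solution* if $\pi=\pi^{\varepsilon,f}$ for some $f$ and $\|r(\pi)-p\|_1\le\delta$.

This is the stopping criterion of [1, 8]. Such a matrix solves (1.1) exactly when $p$ is replaced by the nearby vector $r(\pi)$.

We call $H\ge\log2$ an *information bound at level $\varepsilon$* if $I(\pi^{\varepsilon',f})\le H$ for all $\varepsilon'\ge\varepsilon$ and all $f$.

**Lemma 2.1.**

(i) Every $\pi\in X$ satisfies $I(\pi)\le\log\min\{n,m\}$.

(ii) If every column of $C$ is within $\ell_\infty$ distance $\varepsilon$ of one of $M$ selected columns, then $2+\log M$ is an information bound at level $\varepsilon$.

*Proof.* Let $P_j=\pi_{\cdot j}/q_j$. For any probability vector $\nu$ whose support contains that of $r(\pi)$,
$$I(\pi)=\sum_jq_j\mathrm{KL}(P_j|\nu)-\mathrm{KL}(r(\pi)|\nu)\le\max_j\mathrm{KL}(P_j|\nu).$$
Taking $\nu$ uniform gives the bound $\log n$, and taking $\nu=\frac1m\sum_jP_j$ gives $\log m$.

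For (ii), let $\pi=\pi^{\varepsilon',f}$ and let $\nu$ be the average of the selected $P_j$. If columns $j$ and $j'$ are within distance $\varepsilon\le\varepsilon'$, then $P_j\le e^2P_{j'}$ entrywise. Hence $P_j\le e^2M\nu$ for every $j$. ∎

Suppose that $C_{ij}=c_i(y_j)$, where each $c_i$ is $1$-Lipschitz and the $y_j$ lie in the unit ball of $\mathbb R^d$. A maximal $\varepsilon$-separated subset of the $y_j$ then gives $M\le(1+2/\varepsilon)^d$.

## 3 Algorithmic framework

The following assumption is in force throughout this section.

**Assumption 3.1.** The schedule satisfies $\varepsilon_0\ge\varepsilon_1\ge\dots\ge\varepsilon_T>0$, and $H$ is an information bound at level $\varepsilon_T$.

> **Algorithm 1** (Sinkhorn's algorithm with $\varepsilon$-scaling)
>
> **Input:** a schedule $\varepsilon_0,\dots,\varepsilon_T$. Set $f^0=0$.
>
> **For** $t=0,\dots,T-1$: set $f^{t+1}=S_{\varepsilon_t}(f^t)$.
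>
> **Output:** $\pi^{\varepsilon_T,f^T}$.

For $0\le t\le T$, we abbreviate
$$\pi^t=\pi^{\varepsilon_t,f^t},\quad g^t=g^{\varepsilon_t,f^t},\quad r^t=r(\pi^t),\quad E_t=E(\pi^t),\quad\delta_t=\|r^t-p\|_1.$$
We also put $\ell^t_{ij}=\log(\pi^t_{ij}/(p_iq_j))$. Then
$$\varepsilon_t\ell^t_{ij}=f_i^t+g_j^t-C_{ij},\qquad\langle\pi,\ell^t\rangle=E(\pi)+I(\pi)-\mathrm{KL}(\pi|\pi^t)\quad\forall\pi\in X.\tag{3.1}$$

### 3.1 Penalty interpretation and pseudo-descent

For $t\ge1$, define the cooling rate and the analogue of (1.2) by
$$\theta_t=\frac{\varepsilon_{t-1}}{\varepsilon_t}-1\ge0,\qquad\Theta(\pi,\theta)=E(\pi)+\theta\,(H-I(\pi)),\qquad V_t=\Theta(\pi^t,\theta_t).$$
Thus $\Theta(\cdot,\theta)$ is a rescaled penalty function for $\max\{I(\pi):\pi\in\Pi\}$. Assumption 3.1 gives $V_t\ge E_t\ge0$. Let
$$D_t(\pi)=\mathrm{KL}(\pi|\pi^{t-1})-\mathrm{KL}(r(\pi)|r^{t-1}).$$
This function is nonnegative by the log-sum inequality, and it vanishes at $\pi^{t-1}$.

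**Lemma 3.1.** For $1\le t\le T$ and all $\pi\in X$,
$$\varepsilon_t\Theta(\pi,\theta_t)+\varepsilon_{t-1}D_t(\pi)=\varepsilon_tV_t+\varepsilon_{t-1}D_t(\pi^t)+\varepsilon_t\mathrm{KL}(\pi|\pi^t).\tag{3.2}$$
In particular,
$$V_t\le\Theta(\pi^{t-1},\theta_t).\tag{3.3}$$

*Proof.* Let $w_i=\log(r_i^{t-1}/p_i)$, so that $f^t=f^{t-1}-\varepsilon_{t-1}w$. By (3.1),
$$\varepsilon_t\ell^t_{ij}-\varepsilon_{t-1}\ell_{ij}^{t-1}+\varepsilon_{t-1}w_i=g_j^t-g_j^{t-1}.$$
The right side does not depend on $i$, so the inner product of this matrix with $\pi$ is constant over $\pi\in X$.

We evaluate it using (3.1), the identity $\langle r(\pi),w\rangle=E(\pi)-\mathrm{KL}(r(\pi)|r^{t-1})$, and $\varepsilon_{t-1}-\varepsilon_t=\varepsilon_t\theta_t$. The result is
$$\varepsilon_tE(\pi)-\varepsilon_t\theta_tI(\pi)+\varepsilon_{t-1}D_t(\pi)-\varepsilon_t\mathrm{KL}(\pi|\pi^t).$$
Equating its values at $\pi$ and $\pi^t$ and adding $\varepsilon_t\theta_tH$ gives (3.2). The choice $\pi=\pi^{t-1}$ gives (3.3). ∎

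By (3.2), $\pi^t$ minimizes $\Theta(\cdot,\theta_t)+(1+\theta_t)D_t$ over $X$. This function majorizes $\Theta(\cdot,\theta_t)$ and agrees with it at $\pi^{t-1}$. Algorithm 1 therefore takes one majorization step per penalty function, like the method of [18]. For $\theta_t=0$, this reduces to Léger's description of Sinkhorn's algorithm as mirror descent on $E$ [12].

### 3.2 A second decreasing quantity

**Lemma 3.2.** Let $\bar\pi\in\Pi$ satisfy $I(\bar\pi)\le H$, and define
$$U_t=\varepsilon_tH+\langle C,\bar\pi\rangle-\langle f^t,p\rangle-\langle g^t,q\rangle.$$

(i) We have $U_t\ge0$ for $0\le t\le T$, and
$$U_t+\varepsilon_tV_t+\varepsilon_{t-1}\mathrm{KL}(p|r^{t-1})\le U_{t-1}\qquad(1\le t\le T).\tag{3.4}$$

(ii) If $\bar\pi$ solves (1.1) with $\varepsilon=\varepsilon_T$, then $U_t\le\varepsilon_tH+\delta_t$ for $0\le t\le T$.

*Proof.* (i) By (3.1) and $E(\bar\pi)=0$,
$$U_t=\varepsilon_tH-\varepsilon_t\langle\bar\pi,\ell^t\rangle=\varepsilon_t\big(H-I(\bar\pi)+\mathrm{KL}(\bar\pi|\pi^t)\big)\ge0.$$
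Take $\pi=\bar\pi$ in (3.2) and discard $D_t(\pi^t)\ge0$. This gives
$$\varepsilon_tV_t+\varepsilon_t\mathrm{KL}(\bar\pi|\pi^t)+\varepsilon_{t-1}\mathrm{KL}(p|r^{t-1})\le(\varepsilon_{t-1}-\varepsilon_t)(H-I(\bar\pi))+\varepsilon_{t-1}\mathrm{KL}(\bar\pi|\pi^{t-1}).$$
Adding $\varepsilon_t(H-I(\bar\pi))$ to both sides yields (3.4).

(ii) Write $\bar\pi=\pi^{\varepsilon_T,\bar f}$ and $\bar\ell_{ij}=\log(\bar\pi_{ij}/(p_iq_j))$. Since $\operatorname{osc}(f^t-\bar f)\le2$, relations (3.1) and (2.1) give
$$\langle\pi^t-\bar\pi,\ \varepsilon_t\ell^t-\varepsilon_T\bar\ell\rangle=\langle r^t-p,\ f^t-\bar f\rangle\le\delta_t.$$
Hence
$$-\varepsilon_t\langle\bar\pi,\ell^t\rangle\le\delta_t-\varepsilon_t\langle\pi^t,\ell^t\rangle+\varepsilon_T\langle\pi^t,\bar\ell\rangle-\varepsilon_T\langle\bar\pi,\bar\ell\rangle.$$
The numbers $\langle\pi^t,\ell^t\rangle$, $\langle\pi^t,\ell^t-\bar\ell\rangle$ and $\langle\bar\pi,\bar\ell\rangle$ are KL divergences, and $\varepsilon_T\le\varepsilon_t$. So the right side is at most $\delta_t$. ∎

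## 4 Global complexity and convergence

The potential (1.2) is monotone when the penalty parameter is nondecreasing. Here this condition says that the schedule is log-convex.

**Assumption 4.1.** The sequence $\{\theta_t\}$ is nonincreasing.

Constant schedules, geometric schedules and the schedules $\varepsilon_0(t+1)^{-a}$ with $a>0$ all qualify. The next proposition bounds the error of the last iterate.

**Proposition 4.1.** Under Assumptions 3.1 and 4.1, with $T\ge1$,
$$\frac{\delta_T^2}2\le E_T\le\frac{1+\varepsilon_0H}{\sum_{t=1}^T\varepsilon_t}.\tag{4.1}$$
Moreover, for all integers $0\le k<s<T$,
$$E_T\le\frac1{\sum_{t=s+1}^T\varepsilon_t}\left(\varepsilon_kH+\frac2{\sum_{t=k}^{s-1}\varepsilon_t}\right).\tag{4.2}$$

*Proof.* For $2\le t\le T$, relation (3.3) and $I(\pi^{t-1})\le H$ give
$$V_t\le\Theta(\pi^{t-1},\theta_t)\le\Theta(\pi^{t-1},\theta_{t-1})=V_{t-1}.$$
Thus $E_T\le V_t$ for $1\le t\le T$.

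Let $\bar\pi$ solve (1.1) with $\varepsilon=\varepsilon_T$. It satisfies $I(\bar\pi)\le H$ by Assumption 3.1. Summing (3.4), we obtain
$$E_T\sum_{t=s+1}^T\varepsilon_t\le U_s\qquad(0\le s<T).\tag{4.3}$$
Since $f^0=0$ and $g^0\ge0$, we have $U_0\le\varepsilon_0H+1$. This proves (4.1).

For (4.2), we adapt the recursion used for constant schedules in [8]. Put $x_t=U_t-\varepsilon_kH$ for $k\le t\le s$. This sequence is nonincreasing by (3.4). If $x_s\le0$, then (4.2) follows from (4.3).

Otherwise, Lemma 3.2(ii) gives $0<x_t\le\delta_t$ for $k\le t\le s$. By (3.4) and Pinsker's inequality, $x_{t+1}\le x_t-\varepsilon_tx_t^2/2$ for $k\le t<s$. Therefore
$$\frac1{x_{t+1}}-\frac1{x_t}\ge\frac{\varepsilon_tx_t}{2x_{t+1}}\ge\frac{\varepsilon_t}2.$$
Summation yields $x_s\le2/\sum_{t=k}^{s-1}\varepsilon_t$, and (4.2) again follows from (4.3). ∎

### 4.1 Complexity analysis with geometric schedules

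**Theorem 4.1 (Iteration complexity).** Let $\varepsilon>0$ and $\delta\in(0,1]$, and let $H$ be an information bound at level $\varepsilon$. Set
$$K=\Big\lceil\frac{16H}{\delta^2}\Big\rceil,\qquad T=\Big\lceil K\log_2\Big(4+\frac\delta{H\varepsilon}\Big)\Big\rceil,\qquad\varepsilon_t=\varepsilon\Big(1+\frac1K\Big)^{T-t}.$$
Then $\pi^t$ is an $(\varepsilon_t,\delta)$-solution whenever $2K\le t\le T$. In particular, Algorithm 1 returns an $(\varepsilon,\delta)$-solution.

*Proof.* We have $\theta_t=1/K$, so Assumptions 3.1 and 4.1 hold. Also $T\ge2K$. Let $\rho=K/(K+1)$, so that $1/3\le\rho^K\le1/2$. Then $\varepsilon_0\ge2^{T/K}\varepsilon\ge\delta/H$, and hence $K\varepsilon_0\ge16/\delta$. Furthermore,
$$\sum_{t=0}^{K-1}\varepsilon_t=(K+1)\varepsilon_0(1-\rho^K)\ge\frac{K\varepsilon_0}2,\qquad\sum_{t=K+1}^{2K}\varepsilon_t=K\varepsilon_0\rho^K(1-\rho^K)\ge\frac{K\varepsilon_0}6.$$
Apply (4.2) with $k=0$ and $s=K$ to the run stopped at any $t\in[2K,T]$. It gives
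$$E_t\le\frac{6H}K+\frac{24}{(K\varepsilon_0)^2}\le\frac{3\delta^2}8+\frac{3\delta^2}{32}<\frac{\delta^2}2.$$
Pinsker's inequality completes the proof. ∎

**Remark 4.1.** For $\varepsilon\le\delta/H$, we have $T=O(1/(\varepsilon\delta))$, so the bound is never of larger order than that of [8] in this range.

For matrix scaling, let $A$ be a positive $n\times n$ matrix whose largest and smallest entries have ratio $\kappa>1$. Take $\varepsilon=1/\log\kappa$ and $C_{ij}=\varepsilon\log(\max_{k,l}A_{kl}/A_{ij})$. Theorem 4.1 scales $A$ to arbitrary marginals, up to error $\delta$, in $O(\delta^{-2}\log n\,\log(4+\log\kappa))$ iterations. The bounds in [1, 8] are linear in $\log\kappa$.

The theorem also completes the analogy with the auction algorithm. With $\varepsilon$-scaling, Sinkhorn's algorithm solves the assignment problem exactly in polynomially many iterations. The rounding below combines standard arguments from [2, 13].

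**Corollary 4.1.** Let $m=n$, let $p$ and $q$ be uniform, and let $BC$ be an integer matrix for an integer $B\ge1$. Apply Theorem 4.1 with
$$H=\log n,\qquad\delta=\frac1n,\qquad\varepsilon=\frac1{2Bn\log(4n^2)}.$$
Then $T=O(n^2\log n\,\log(2B))$. For the output $\pi$, the bipartite graph $\{(i,j):\pi_{ij}\ge1/(4n^3)\}$ has a perfect matching, and each of its perfect matchings is an optimal assignment.

*Proof.* The bound on $T$ follows from $\delta/(H\varepsilon)\le8B$.

Let $J$ be a set of columns and $J'$ its set of neighbors. The entries outside the graph have total mass at most $1/(4n)$, so
$$\frac{|J|}n\le\sum_{i\in J'}r_i(\pi)+\frac1{4n}\le\frac{|J'|}n+\frac1{2n}+\frac1{4n}.$$
Thus $|J'|\ge|J|$, and Hall's theorem gives a perfect matching.

By (3.1), the cost of any assignment $\mathcal M$ equals a constant minus $\varepsilon\sum_{(i,j)\in\mathcal M}\log\pi_{ij}$. All entries of $\pi$ are at most $1/n$. Hence a perfect matching in the graph exceeds the optimal cost by at most $\varepsilon n\log(4n^2)<1/B$, and so it is optimal. ∎

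### 4.2 Complexity analysis with piecewise constant schedules

Double-loop schedules violate Assumption 4.1. Lemma 3.1 nevertheless shows that their errors accumulate only additively over the stages.

**Theorem 4.2 (Double-loop complexity).** Let $\varepsilon$, $\delta$ and $H$ be as in Theorem 4.1. Set
$$J=\Big\lceil\log_2\Big(2+\frac4{\varepsilon\delta^2}\Big)\Big\rceil,\qquad K=\Big\lceil\frac{4JH}{\delta^2}\Big\rceil,\qquad T=JK,\qquad\varepsilon_t=2^{J-\lceil t/K\rceil}\varepsilon.$$
Then Algorithm 1 returns an $(\varepsilon,\delta)$-solution.

*Proof.* Since $g^0\le1$, relation (3.1) gives $E_0\le\langle\pi^0,\ell^0\rangle\le1/\varepsilon_0\le\delta^2/4$.

Let $s<T$ be a nonnegative multiple of $K$. Then $\theta_{s+1}=1$, and $\theta_t=0$ for $s+2\le t\le s+K$. Taking $\pi=\pi^s$ in (3.2) gives
$$E_{s+1}+\mathrm{KL}(\pi^s|\pi^{s+1})\le E_s+H,$$
$$E_t+\mathrm{KL}(\pi^s|\pi^t)\le E_s+\mathrm{KL}(\pi^s|\pi^{t-1})\qquad(s+2\le t\le s+K).$$
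By (3.3), $E_{s+1}\ge\dots\ge E_{s+K}$. Summing the inequalities above therefore yields $E_{s+K}\le E_s+H/K$. After $J$ stages, $E_T\le\delta^2/4+JH/K\le\delta^2/2$. ∎

### 4.3 Convergence analysis when the regularization vanishes

We now let the algorithm run indefinitely and consider
$$\min_{\pi\in\Pi}\ \langle C,\pi\rangle.\tag{4.4}$$
The following example supplies the necessary conditions. It also shows the cost of a constant schedule.

**Example 4.1.** Let $C=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $q=(\frac12,\frac12)$ and $p=(\frac12+\gamma,\frac12-\gamma)$, where $0\le\gamma\le1/8$. Put $x_t=f_1^t-f_2^t\in[-1,1]$.

The bound $|x_t|\le1$ implies $\pi^t_{ii}\ge p_i/2$. Hence $1/2\le r_i^t/p_i\le8/3$, and
$$|x_{t+1}-x_t|\le\varepsilon_t\log(16/3)\le2\varepsilon_t.\tag{4.5}$$
If $|x_t|\le1/2$, both off-diagonal entries of $\pi^t$ are at most $e^{-1/(2\varepsilon_t)}$. In that case,
$$|r_1^t-\tfrac12|\le e^{-1/(2\varepsilon_t)}.\tag{4.6}$$

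Now take $\gamma=\delta\le1/8$ and $\varepsilon_t\equiv\varepsilon$ with $e^{-1/(2\varepsilon)}<\delta/2$. While $|x_t|\le1/2$, inequality (4.6) gives $\delta<\delta_t<3\delta$ and $|\log(r^t_i/p_i)|\le4\delta$. Thus $|x_{t+1}-x_t|\le8\varepsilon\delta$. Since $x_0=0$, a constant schedule needs at least $1/(16\varepsilon\delta)$ iterations.

**Theorem 4.3 (Convergence criterion and rate).** Let $\{\varepsilon_t\}_{t\ge0}$ be positive and nonincreasing and satisfy Assumption 4.1. Let $H=\log\min\{n,m\}$.

(i) All accumulation points of $\{\pi^t\}$ solve (4.4), for every instance, if and only if $\varepsilon_t\to0$ and $\sum_t\varepsilon_t=\infty$.

(ii) If $\varepsilon_t=(H(t+1))^{-1/2}$, then both $\delta_t$ and $\langle C,\pi^t\rangle-\min_{\pi\in\Pi}\langle C,\pi\rangle$ are at most $O(\sqrt{H/t})$, with an absolute constant.

*Proof.* For every $\bar\pi\in\Pi$, relations (3.1), (2.1) and Lemma 2.1(i) give
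$$\langle C,\pi^t-\bar\pi\rangle=\langle f^t,r^t-p\rangle-\varepsilon_t\langle\pi^t,\ell^t\rangle+\varepsilon_t\langle\bar\pi,\ell^t\rangle\le\frac{\delta_t}2+\varepsilon_tH.\tag{4.7}$$
Sufficiency in (i) follows from (4.1) and (4.7).

For necessity, use Example 4.1. When $\gamma=0$, symmetry gives $f^t=0$ for all $t$. If $\inf_t\varepsilon_t>0$, the off-diagonal entries of $\pi^t$ then stay away from zero, whereas the unique solution of (4.4) is diagonal.

Suppose instead that $\sum_t\varepsilon_t<\infty$, and choose $s$ with $\sum_{t\ge s}\varepsilon_t\le1/8$. The number $x_s$ is continuous in $\gamma$ and vanishes at $\gamma=0$. So $|x_s|\le1/4$ for some $\gamma>0$. By (4.5), $|x_t|\le1/2$ for all $t\ge s$. Then (4.6) gives $r^t\to(\frac12,\frac12)\ne p$.

For (ii), let $T\ge3$ and apply (4.2) with $k=\lfloor T/3\rfloor$ and $s=2k$. Both sums are at least $k\varepsilon_T$, so
$$E_T\le\frac{\varepsilon_kH}{k\varepsilon_T}+\frac2{(k\varepsilon_T)^2}=O(H/T).$$
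Pinsker's inequality and (4.7) finish the proof. ∎

For example, $\varepsilon_t=1/(t+1)$ satisfies the criterion in (i). This schedule fails for the variant characterized in [4].

## 5 A matching lower bound

We now show that the bound of Theorem 4.1 is optimal for large problems. Assumption 4.1 is not needed here.

For each cost scale $c$, we construct an instance on which the potentials must travel a distance of order $c/\delta$. They barely move until $\varepsilon_t$ has fallen to order $c/\log n$. This forces the schedule to spend many iterations at every scale.

Fix $0<\delta\le1/256$. Let $L=\lfloor1/(2\delta)\rfloor\ge128$, let $N\ge2L$ be an integer, and put $h=\log N$.

**Example 5.1.** Let $0<c\le1/(2L)$. Identify $\mathbb Z_{2L}$ with $\{0,\dots,2L-1\}$ and put $\varphi_k=c\min\{k,2L-k\}$.

The rows are the pairs $(k,a)$ with $k\in\mathbb Z_{2L}$ and $1\le a\le N$. We call $k$ the *layer* of the row. The columns are the triples $(k,l,a)$ with $l=k\pm1$ in $\mathbb Z_{2L}$ and $1\le a\le N$. Thus $n=2LN$, $m=2n$ and $\log n\le2h$. Both marginals are uniform. Column $(k,l,a)$ has cost

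- $c$ in all $N$ rows of layer $k$;
- $c+\varphi_l-\varphi_k\in\{0,2c\}$ in the single row $(l,a)$;
- $1$ in every other row.

The instance is invariant under a common permutation of the labels $a$. Hence every iterate $f^t$ is constant on each layer.

**Proposition 5.1.** Let $\varepsilon_0\ge\dots\ge\varepsilon_T=\varepsilon>0$ and $T\le\sqrt N/3$. Let $64h\varepsilon\le c\le1/(2L)$. If Algorithm 1 returns an $(\varepsilon,\delta)$-solution of Example 5.1, then
$$\sum_{t<T:\ \varepsilon_t\le2c/h}\varepsilon_t\ \ge\ \frac{cL^2}{896}.\tag{5.1}$$

*Proof.* Let $s\le T$ be the first index with $\varepsilon_s\le2c/h$. Write $\|f\|_{1,p}=\sum_ip_i|f_i|$.

*Step 1: $\|f^s\|_\infty\le c$.* Fix $t<s$, so that $e^{c/\varepsilon_t}\le\sqrt N$. Put
$$G_{ij}=e^{(c-C_{ij})/\varepsilon_t},\qquad Z=N+1+(n-N-1)e^{(c-1)/\varepsilon_t},\qquad\eta=\frac{e^{c/\varepsilon_t}-1}N.$$
We have $\eta\le N^{-1/2}\le1/16$. Since $e^x-1\le xe^x$, we also have $\varepsilon_t\eta\le c/\sqrt N$.

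Each column of $G$ has $N$ entries equal to $1$, one entry $e^{\pm c/\varepsilon_t}$, and $n-N-1$ entries $e^{(c-1)/\varepsilon_t}$. Each row has twice as many entries of each of these three kinds. Moreover, $|e^{\pm c/\varepsilon_t}-1|\le N\eta\le Z\eta$. Hence the column sums $Z_j$ lie in $[(1-\eta)Z,(1+\eta)Z]$, and the row sums lie in $[2(1-\eta)Z,2(1+\eta)Z]$. It follows that
$$\frac{r_i(\pi^{\varepsilon_t,0})}{p_i}=\frac12\sum_j\frac{G_{ij}}{Z_j}\in\Big[\frac{1-\eta}{1+\eta},\frac{1+\eta}{1-\eta}\Big].$$
Therefore $\|S_{\varepsilon_t}(0)\|_\infty\le3\varepsilon_t\eta\le3c/\sqrt N$. Nonexpansiveness gives $\|f^{t+1}\|_\infty\le\|f^t\|_\infty+3c/\sqrt N$. The claim follows from $s\le\sqrt N/3$.

*Step 2: $\|f^T\|_{1,p}\ge3cL/16$.* Regard $\varphi$ as a vector that is constant on layers, and put $u=f^T-\varphi$. For a column $j=(k,l,a)$ and a row $i$ in layer $k'$, define
$$\bar C_{ij}=C_{ij}-\varphi_{k'}+\varphi_k-c.$$
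This number vanishes on layer $k$ and in row $(l,a)$. Elsewhere it is at least $1-cL-c\ge0$.

Let $P_j$ be column $j$ of the output divided by $q_j$. Then
$$\varepsilon\log P_j(i)=u_i-\bar C_{ij}-A_j,\qquad A_j=\varepsilon\log\sum_ie^{(u_i-\bar C_{ij})/\varepsilon}\ge\max\{u_k,u_l\},$$
where $u_k$ denotes the value of $u$ on layer $k$. The entropy of $P_j$ is at most $\log n$, and $\varepsilon\log n\le c/32$. Hence
$$\langle P_j,u\rangle\ge\max\{u_k,u_l\}-\frac c{32}.$$
Average over $j$ and use $\max\{x,y\}=\frac12(x+y)+\frac12|x-y|$. Since the layers form a cycle, we obtain
$$\langle r^T-p,u\rangle\ge\frac1{4L}\sum_{k\in\mathbb Z_{2L}}|u_{k+1}-u_k|-\frac c{32}\ge\frac{\operatorname{osc}u}{2L}-\frac c{32}.$$
By (2.1) and $\delta\le1/(2L)$, the left side is at most $\operatorname{osc}(u)/(4L)$. Thus $\operatorname{osc}u\le cL/8$.

For $0\le k<L$, we have $\varphi_k-\varphi_{k+L}=c(2k-L)$. Also $\sum_{k=0}^{L-1}|2k-L|\ge L^2/2$. Pairing opposite layers gives
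$$\|f^T\|_{1,p}\ge\frac1{2L}\sum_{k=0}^{L-1}\Big(c|2k-L|-\frac{cL}8\Big)\ge\frac{3cL}{16}.$$

*Step 3: movement after time $s$.* Let $\bar\pi\in\Pi$ spread the mass of each column $(k,l,a)$ uniformly over layer $k$. Its cost is $c$. Apply Lemma 3.2(i) with this $\bar\pi$ and $H=\log n$. Step 1 gives $f^s\ge-c$ and $g^s\ge-c$, and we have $\varepsilon_sH\le4c$. With $d_t=\mathrm{KL}(p|r^t)$, it follows that
$$\sum_{t=s}^{T-1}\varepsilon_td_t\le U_s\le7c.$$
Next, $|x|=x+2\max\{-x,0\}$ and $\log x\le x-1$ give the classical bound [14]
$$\sum_ip_i\Big|\log\frac{p_i}{r_i^t}\Big|\le d_t+2\sum_i\max\{r_i^t-p_i,0\}\le d_t+\sqrt{2d_t}.$$
The left side equals $\|f^{t+1}-f^t\|_{1,p}/\varepsilon_t$. Steps 1 and 2 and the Cauchy–Schwarz inequality now yield
$$\frac{3cL}{16}\le c+\sum_{t=s}^{T-1}\varepsilon_t\big(d_t+\sqrt{2d_t}\big)\le8c+\Big(14c\sum_{t=s}^{T-1}\varepsilon_t\Big)^{1/2}.$$
Since $L\ge128$, we have $8c\le cL/16$. Rearranging proves (5.1). ∎

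**Theorem 5.1 (Optimality of geometric $\varepsilon$-scaling).** There is an absolute constant $c_0>0$ with the following property. Suppose that $n\ge2$ and
$$0<\delta\le\frac1{256},\qquad0<\varepsilon\le\frac\delta{128\log n},\qquad n\ge\Big(\frac{\log(1/\varepsilon)}{\delta^2}\Big)^5.$$
Let $\varepsilon_0\ge\dots\ge\varepsilon_T=\varepsilon$ be a schedule for which Algorithm 1 returns an $(\varepsilon,\delta)$-solution of every $n\times n$ instance. Then
$$T\ge c_0\,\frac{\log n}{\delta^2}\,\log\frac\delta{\varepsilon\log n}.$$

*Proof.* Take $N=\lfloor n/(4L)\rfloor$. Since $n\ge\delta^{-10}$, we have $N\ge\sqrt n\ge2L$. Hence $\frac12\log n\le h\le\log n$.

Example 5.1 has at most $n$ rows and at most $n$ columns. Splitting a row or column into copies that have the same costs and share its mass changes neither the potentials nor the errors $\delta_t$. The schedule therefore succeeds on Example 5.1 for every $c$.

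If $T>\sqrt N/3$, then
$$T>\frac{n^{1/5}\,n^{1/20}}3\ge\frac{\log(1/\varepsilon)}{\delta^2}\cdot\frac{\log n}{60},$$
which implies the claim.

Otherwise, (5.1) holds for all $c\in[64h\varepsilon,1/(2L)]$. Multiply it by $c^{-2}$ and integrate over this interval. Each index $t<T$ contributes at most
$$\varepsilon_t\int_{h\varepsilon_t/2}^\infty c^{-2}\,dc=\frac2h$$
to the left side. Consequently,
$$\frac{2T}h\ge\frac{L^2}{896}\log\frac1{128Lh\varepsilon}\ge\frac{L^2}{896}\log\frac x{64},\qquad x:=\frac\delta{\varepsilon\log n}\ge128.$$
The claim follows from $L\ge1/(4\delta)$, $h\ge\frac12\log n$ and $\log(x/64)\ge\frac17\log x$. ∎

**Remark 5.1.** In the range of Theorem 5.1, the optimal worst-case iteration count over prescribed nonincreasing schedules is therefore of order exactly
$$\frac{\log n}{\delta^2}\log\frac\delta{\varepsilon\log n},$$
and the geometric single-loop schedule of Theorem 4.1 attains it.

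For nonincreasing schedules that may depend on the instance, the proof gives a weaker bound. The single instance $c=1/(2L)$ in Proposition 5.1 forces
$$T\ge\min\{\sqrt N/3,\ hL^2/1792\}=\Omega(\delta^{-2}\log n).$$
This is still tight when $\varepsilon$ is a small constant multiple of $\delta/\log n$, the order of regularization used in [1, 8] to approximate (4.4).
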